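\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\finis}{\hfill{\it Q.E.D.}\medskip}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{mthm}[equation]{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\title{Maps of Order Less than Two and Rationality\\ without the Classification of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noguchi and Winkelmann showed in 2011 that a compact K\"ahler surface is
rational if it receives a differentiably non-degenerate meromorphic map
of order less than two from $\C^2$. Their proof ends with an appeal to
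Kodaira's classification of surfaces. We give a short proof which quotes
no classification theorem, no rationality criterion and no result of
Mori theory. It consists of one sub-mean value inequality, one adjunction
argument without case distinctions, and the construction of a birational
map to $\PP^1\times\PP^1$. We also treat their non-K\"ahler example by a
single integration, which shows that its order is in fact zero.
\end{abstract}

\section{Introduction and main results.}

A {\it surface} is a connected compact complex manifold of dimension two.
It is {\it rational} if it is bimeromorphic to $\PP^2$.
Give a surface $X$ a hermitian metric with form
$\omega=\frac{i}{2\pi}\sum h_{jk}\,dx_j\wedge d\bar x_k$.
A meromorphic map $f:\C^2\to X$ is holomorphic off a discrete set. We call
it {\it differentiably non-degenerate} if $df$ has rank two somewhere.
Writing $f_z,f_w$ for its partial derivatives, put
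\[
e=\|f_z\|^2+\|f_w\|^2,\qquad E(r)=\int_{B(r)}e\,dV,
\]
where $B(r)$ is the ball of radius $r$ about $0$ and $dV$ is Lebesgue
measure. With $\alpha=\frac{i}{2\pi}(dz\wedge d\bar z+dw\wedge d\bar w)$,
the {\it order function} of $f$ is
\begin{equation}\label{order}
T_f(r)=\int_1^r\frac{dt}{t^3}\int_{B(t)}f^*\omega\wedge\alpha
=\frac1{\pi^2}\int_1^r\frac{E(t)}{t^3}\,dt,
\end{equation}
and its {\it order} is $\rho_f=\limsup_{r\to\infty}\log T_f(r)/\log r$.

Our aim is a simple proof of the theorem of Noguchi and Winkelmann \cite{nw}:

\begin{mthm}\label{main}
A K\"ahler surface $X$ which admits a differentiably non-degenerate
meromorphic map $f:\C^2\to X$ with $\rho_f<2$ is rational.
\end{mthm}

They used the first map below to show that ``K\"ahler'' cannot be omitted.

\begin{thm}\label{hopf}
Let $S=(\C^2\setminus\{0\})/\lambda^{\Z}$, $|\lambda|>1$, be a Hopf surface.
The holomorphic maps $\C^2\to S$ induced by
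\[
(z,\,1+zw)\qquad\text{and}\qquad(z,\,1+z\cos\sqrt w\,)
\]
are differentiably non-degenerate, of orders $0$ and $1$ respectively.
\end{thm}

Let $K$ denote the canonical class of $X$. The map $f$ serves only to
establish
\begin{equation}\label{van}
H^0(X,\Omega^1_X)=H^0(X,2K)=0 .
\end{equation}
The real difficulty is to find a rational curve. A projective surface is
{\it minimal} if it has no $(-1)$-curve, that is, no curve
$\Gamma\cong\PP^1$ with $\Gamma^2=-1$. Our main step is a short proof of
the following classical fact.

\begin{prop}\label{key}
A minimal projective surface satisfying \eqref{van} contains a curve
$C\cong\PP^1$ with $C^2\ge0$.
\end{prop}

\begin{rmk}
The two earlier proofs known to us import their rational curves.
In \cite{nw} all symmetric holomorphic tensors are shown to vanish, and
then Kodaira's form \cite[Theorem 54]{ko} of Castelnuovo's rationality
criterion is quoted. Campana and Winkelmann \cite{cw} prove rational
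connectedness in every dimension, relying on \cite{bdpp} and \cite{ghs}.
Castelnuovo's criterion, in turn, is usually proved either by Kodaira's
method, with separate arguments for $K^2<0$, $K^2=0$ and $K^2>0$
(see \cite[Chapter V]{be}), or by Mori theory (see \cite{ch}, \cite{ci}).

The proof below contains the criterion. What makes it short is that we
choose a very ample $H\notin\Z K$ at the outset, and follow the adjoint
classes $H+nK$ only as long as they are {\it both} effective and nef.
The three cases then disappear. Only this arrangement is offered as ours.
The use of subharmonicity comes from \cite{nw}, and its form on balls from
\cite{cw}. Successive adjunction goes back to Castelnuovo and Enriques, and
the nefness of effective adjoints on a minimal surface is a standard
observation. The exclusion of $\Pic X=\Z K$ is taken from Kodaira's proof.
The last step adapts the proof of the Noether--Enriques theorem in
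\cite[Chapter III]{be}.
\end{rmk}

\section{Proof of the Main Theorem.}

{\bf (1) Proof of \eqref{van}.}
As $E$ is increasing, \eqref{order} gives
$T_f(2r)\ge 3E(r)/(8\pi^2r^2)$ for $r\ge1$. So $\rho_f<2$ implies
$E(r)=o(r^4)$.

Let $\tau$ be a section of $\Omega^1_X$ or of $2K$, and let $\xi$ be a
coefficient of $f^*\tau$. Thus $\xi$ is $\tau(f_z)$ or $\tau(f_w)$ in the
first case, and $\tau((f_z\wedge f_w)^{\otimes2})$ in the second.
By Hartogs' theorem $\xi$ is entire. Since $\tau$ is bounded,
$|\xi|^p\le c\,e$ for a constant $c$, where $p=2$ or $p=1/2$ respectively.
The function $|\xi|^p$ is subharmonic, so its mean over the ball of radius
$r>\|a\|$ about any $a\in\C^2$ gives
\[
|\xi(a)|^p\le\frac{c\,E(2r)}{\operatorname{vol}B(r)}\longrightarrow0
\qquad(r\to\infty).
\]
Hence $f^*\tau=0$. As $f$ is somewhere locally biholomorphic, $\tau=0$.
\finis

\noindent{\bf (2) Standard facts.}
We collect everything that will be quoted about surfaces
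(see \cite{bpv} and \cite[Chapters I, II]{be}).
Squaring sections shows that \eqref{van} implies $h^0(K)=0$. As $X$ is
K\"ahler, the Hodge decomposition gives $b_1=0$ and
$H^1(\OO_X)=H^2(\OO_X)=0$. The K\"ahler cone is therefore open in
$H^2(X,\R)$ and contains a rational class, so $X$ is projective by Kodaira's
embedding theorem.

A $(-1)$-curve can be blown down, leaving a projective surface with
smaller $b_2$. Blowing up or down preserves \eqref{van}, by Hartogs'
theorem. We may thus forget $f$ and assume that $X$ is minimal.

On every projective surface satisfying \eqref{van} the following hold.
\begin{itemize}
\item[(a)] $\Pic X=H^2(X,\Z)$ by the exponential sequence. By Poincar\'e
duality the intersection form on this group, modulo torsion, is unimodular.
\item[(b)] By Riemann--Roch and Serre duality, every divisor $D$ satisfies
\[
h^0(D)+h^0(K-D)\ \ge\ \chi(D)=1+\tfrac12D\cdot(D-K).
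\]
Noether's formula $K^2+c_2=12\chi(\OO_X)$ reads $K^2+b_2=10$.
\item[(c)] By the genus formula, every irreducible curve $C$ satisfies
$C^2+K\cdot C\ge-2$, with equality exactly when $C\cong\PP^1$.
\end{itemize}
A divisor class is {\it effective} if it has a non-zero section, and
{\it nef} if its degree on every curve is non-negative.
\medskip

\noindent{\bf (3) Proof of Proposition \ref{key}.}
If $\Pic X=\Z K$, then $b_2=1$ and $K^2=\pm1$ by (a), contrary to
$K^2+b_2=10$. Very ample classes generate $\Pic X$, so there is a very
ample $H\notin\Z K$.

The classes $H+nK$, $n\ge0$, are not all effective and nef. Otherwise
$(H+nK)^2\ge0$ and $(H+nK)\cdot H\ge0$ for all $n$, whence $K^2\ge0$ and
$K\cdot H\ge0$. Then (b) and \eqref{van} give $h^0(-K)\ge1+K^2>0$.
Since $K$ is non-trivial, this forces $K\cdot H<0$, a contradiction.

As $H$ itself is effective and nef, there is therefore an effective nef
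divisor $D\sim H+nK$ such that $K+D$ is not both effective and nef.
By the choice of $H$ we have $D\ne0$.

Suppose that $K+D$ is effective. Then it is not nef, so
$(K+D)\cdot\Gamma<0$ for some irreducible curve $\Gamma$.
Here $\Gamma^2<0$ because $K+D$ is effective, and $K\cdot\Gamma<0$ because
$D$ is nef. By (c), $\Gamma$ is a $(-1)$-curve, contrary to minimality.

Thus $h^0(K+D)=0$. For every divisor $Z$ with $0<Z\le D$ it follows that
$h^0(K+Z)=h^0(-Z)=0$, and (b), applied to $K+Z$, yields
\[
Z^2+K\cdot Z\le-2 .
\]
Take $Z=D$. Since $D^2\ge0$, we get $K\cdot D<0$, so $K\cdot C<0$ for some
irreducible component $C$ of $D$. Now take $Z=C$. By (c), $C\cong\PP^1$ and
$C^2=-2-K\cdot C\ge-1$. Minimality excludes $C^2=-1$. \finis

\noindent{\bf (4) Proof of the Main Theorem \ref{main}.}
Take $C$ from Proposition \ref{key}, blow up $C^2$ distinct points of $C$,
and replace $C$ by its strict transform. Now $C^2=0$ and $K\cdot C=-2$,
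and (a)--(c) still hold. We construct two rational functions on $X$.

The bundle $\OO(C)|_C$ is trivial and $H^1(\OO_X)=0$, so $\OO(C)$ has a
section $t_1$ without zeros on $C$. If $t_0$ is the section defining $C$,
then $t=t_0/t_1:X\to\PP^1$ is holomorphic, with zero divisor $C$.

Next, some divisor $L$ has odd degree on $C$. Otherwise (a) would make $C$
numerically equivalent to $2G$ for a divisor $G$, and (b) would give
$\chi(G)=3/2$. Adding a multiple of $K$ to $L$, we arrange $L\cdot C=1$.
Consider the exact sequences
\[
0\to\OO(L+(n-1)C)\to\OO(L+nC)\to\OO_C(1)\to0 .
\]
Since $H^1(\OO_C(1))=0$, the maps $H^1(L+(n-1)C)\to H^1(L+nC)$ are onto.
These spaces have finite dimension, so the maps are bijective for large
$n$. For such an $n$, a basis of $H^0(\OO_C(1))$ lifts to sections
$s_0,s_1$ of $L+nC$. They have no common zero near $C$. Put $s=s_0/s_1$.

The map $t$ is proper and is a submersion along $C=t^{-1}(0)$. Hence for
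all $u$ in a small disc $\Delta$ about $0$, the fibre $t^{-1}(u)$ is a
smooth connected curve on which $s_0,s_1$ have no common zero. On this
curve $s$ has degree $(L+nC)\cdot C=1$. So $(s,t)$ maps $t^{-1}(\Delta)$
bijectively onto $\PP^1\times\Delta$. The rational map
$(s,t):X\dashrightarrow\PP^1\times\PP^1$ therefore has degree one, and $X$
is rational. \finis

\section{Proof of Theorem \ref{hopf}.}

Give $S$ the metric $(|dx|^2+|dy|^2)/(|x|^2+|y|^2)$. Let $g(w)$ be one of
the entire functions $w$ and $\cos\sqrt w$, and let $f$ be induced by
$(z,1+zg(w))$. This pair never vanishes, and its Jacobian is
$zg'(w)\not\equiv0$. With
\[
A=1+|g|^2,\qquad b=|g'|^2/A,\qquad\phi=|z|^2+|1+zg|^2
\]
we have $e=(A+bA|z|^2)/\phi$. For the two choices of $g$, respectively,
\begin{equation}\label{b}
b=\frac1{1+|w|^2},\qquad
b=\frac{|1-g^2|}{4|w|(1+|g|^2)}\le\frac1{4|w|}.
\end{equation}
In both cases the continuous function $b$ is bounded. Since
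$A|z|^2\le2\phi+2$ and $A\ge1$, we obtain $e\le cA/\phi+2b$ for a
constant $c$.

Completing the square gives $A\phi=1+|Az+\bar g|^2$. For fixed $w$ and
$r\ge1$, the substitution $u=Az+\bar g$ therefore yields
\[
\int_{|z|<r}\frac A\phi\,dV(z)\le\int_{|u|<2Ar}\frac{dV(u)}{1+|u|^2}
=\pi\log(1+4A^2r^2).
\]
Consequently
\begin{equation}\label{upper}
E(r)\le\pi\int_{|w|<r}\bigl(c\log(1+4A^2r^2)+2r^2b\bigr)\,dV(w).
\end{equation}

For $g=w$ this gives $E(r)=O(r^2\log r)$. Hence $T_f(r)=O((\log r)^2)$ and
$\rho_f=0$.

For $g=\cos\sqrt w$ we have $\log A=O(\sqrt r)$ on $|w|<r$, so \eqref{b}
and \eqref{upper} give $E(r)=O(r^3)$. Conversely, if $|z|\ge1$, then
$\phi\le3A|z|^2$ and so $e\ge b/3$. On the half-plane
$\operatorname{Re}w<0$ we have $|g|\ge\sinh\sqrt{|w|/2}$, so there
$b\ge1/(8|w|)$ once $|w|$ exceeds some $r_0$. Integrating over
\[
1\le|z|\le r/2,\qquad r_0\le|w|\le r/2,\qquad\operatorname{Re}w<0,
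\]
we find $E(r)\ge c'r^3$ for large $r$, with $c'>0$.
By \eqref{order}, $\rho_f=1$. \finis

\begin{rmk}
In the arXiv version of \cite{nw} the first map is estimated by cutting
the sphere into nine regions, and its order is stated to be $1$; this value
is repeated in \cite{cw}. The lower bound on region $C$ in \S3.3 there
treats an upper estimate for the integrand as an equality. The upper bound
$\rho_f\le1$, which is all that the counter-example needs, is unaffected.
Our second map shows that order exactly $1$ does occur, as their theorem
asserts.
\end{rmk}

\section{Problems.}

Amemiya \cite{am} constructed differentiably non-degenerate maps of order
at most one into more general Hopf surfaces. Theorem \ref{hopf} suggests
asking for more.

\begin{prob}
Does every Hopf surface receive a differentiably non-degenerate
holomorphic map of order zero from $\C^2$?
\end{prob}

\end{document}
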